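\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=0.2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{\bfseries A short proof of the Delaunay classification\\
for the critical Lane--Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}

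\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Huang, Jiang, Zhou and
Zhou, of the positive solutions of
\[
 -\Delta u=v^p,\quad -\Delta v=u^q\quad\text{in }\R^n\setminus\{0\},
 \qquad \frac1{p+1}+\frac1{q+1}=\frac{n-2}n,
\]
that are singular at the origin. The proof covers all $n\ge3$ and $p,q>0$ and
assumes no growth or integrability. As in the original proof, the known
classification of smooth entire solutions identifies a blow-up limit. Radial
symmetry then follows from one absolutely convergent identity. For the
Emden--Fowler system we show that the energy determines the whole state at a
local minimum of one component, so that a bounded positive solution with two
local minima is periodic. Each periodic orbit is obtained directly from a fixed
point theorem. No bifurcation, continuation or Poincar\'e--Bendixson theory is
needed.
\end{abstract}

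\section{Introduction}

The model for isolated singularities at critical growth is the equation
$-\Delta w=w^{(n+2)/(n-2)}$ in $\R^n\setminus\{0\}$. By a theorem of
Caffarelli, Gidas and Spruck~\cite{CGS}, its positive singular solutions are
radial. In the variable $\log|x|$ they solve a conservative equation of second
order, and the level curves of the energy show that they are constant or
periodic.

For the fourth-order equation $\Delta^2w=w^{(n+4)/(n-4)}$, symmetry is due to
Lin~\cite{Lin} and the classification of the profiles to Frank and
K\"onig~\cite{FK}. The phase space now has dimension four. The level curves are
replaced by a principle of van den Berg~\cite{vdB}, according to which the
energy orders the bounded solutions. Periodic solutions are found by reflection
about critical points.

Both equations are special cases of the system
\begin{equation}\label{system}
 -\Delta u=v^p,\qquad -\Delta v=u^q,\qquad u,v>0
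 \quad\text{in }\R^n\setminus\{0\},
\end{equation}
with
\begin{equation}\label{critical}
 n\ge3,\qquad p,q>0,\qquad \frac1{p+1}+\frac1{q+1}=\frac{n-2}n .
\end{equation}
When $p\ne q$, the system is not conformally invariant and its radial form is
not reversible. Its ground state was found by Lions~\cite{Lions} and studied
in~\cite{HV,FKP}. Guo, Hu, Peng and Yuan~\cite{GHPY} showed that the ground
state generates all positive entire solutions. Building on this, Huang, Jiang,
Zhou and Zhou~\cite{HJZZ} classified the singular solutions. Feng, Yang and
Zhou~\cite{FYZ} have since treated a Hartree analogue. The purpose of this paper
is to give a simpler proof of the two main theorems of~\cite{HJZZ}.

Solutions are of class $C^2$. We call the origin \emph{nonremovable} if
$(u,v)$ does not extend to a positive $C^2$ solution in $\R^n$. Put
\[
 k=n-2,\qquad \alpha=\frac n{q+1},\qquad \beta=\frac n{p+1},
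\]
so that $\alpha+\beta=k$, $p\beta=\alpha+2$, $q\alpha=\beta+2$ and $pq>1$. By a
dilation of $(u,v)$ we mean the solution
$(\lambda^\alpha u(\lambda x),\lambda^\beta v(\lambda x))$, $\lambda>0$.

\begin{theorem}[\cite{HJZZ}]\label{symmetry}
If $(u,v)$ solves \eqref{system}--\eqref{critical} with a nonremovable origin,
then $u$ and $v$ are strictly decreasing functions of $r=|x|$, and for some
$C>0$,
\begin{equation}\label{bound}
 u(x)\le C|x|^{-\alpha},\qquad v(x)\le C|x|^{-\beta}\qquad(x\ne0).
\end{equation}
\end{theorem}

The substitution
\begin{equation}\label{EF}
 u=r^{-\alpha}U(\log r),\qquad v=r^{-\beta}V(\log r)
\end{equation}
turns the radial problem into
\begin{equation}\label{ODE}
 U''+dU'-cU+V^p=0,\qquad V''-dV'-cV+U^q=0,
\end{equation}
where $c=\alpha\beta$ and $d=\beta-\alpha$. This system conserves the energy
\[
 E=U'V'+W(U,V),\qquad
 W(x,y)=\frac{x^{q+1}}{q+1}+\frac{y^{p+1}}{p+1}-cxy .
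\]
Its only positive constant solution is $(A,B)=(c^{\alpha/2},c^{\beta/2})$, with
energy $E_*=-\frac2nc^{n/2}$. Define $\omega>0$ by
\[
 \omega^2=\tfrac12\Bigl(\sqrt{(2c+d^2)^2+4(pq-1)c^2}-(2c+d^2)\Bigr).
\]

\begin{theorem}[\cite{HJZZ}]\label{classification}
Assume \eqref{critical}. For every $\eps\in(0,A)$, system \eqref{ODE} has
exactly one positive periodic solution $(U_\eps,V_\eps)$ with
$U_\eps(0)=\min U_\eps=\eps$. Moreover:
\begin{enumerate}
\item $U_\eps$ and $V_\eps$ have a common least period $T_\eps$. Each has
exactly one minimum and one maximum per period, both nondegenerate.
\item The energy $E(\eps)$ of $(U_\eps,V_\eps)$ is a continuous, strictly
decreasing bijection from $(0,A)$ onto $(E_*,0)$.
\item $T_\eps\to\infty$ as $\eps\downarrow0$, and $T_\eps\to2\pi/\omega$ as
$\eps\uparrow A$.
\item The solutions of \eqref{system} with a nonremovable origin are precisely
the pairs \eqref{EF} with $(U,V)\equiv(A,B)$ or
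$(U,V)=(U_\eps,V_\eps)(\cdot+\tau)$. In the second case the solution determines
$\eps$ and $\tau\in[0,T_\eps)$.
\end{enumerate}
\end{theorem}

Apart from textbook tools, we assume only the facts on entire solutions stated
in Theorem~A below. They are also assumed in~\cite{HJZZ}. No result
of~\cite{HJZZ} is assumed.

For Theorem~\ref{symmetry} we keep the plan of~\cite{HJZZ} and shorten its
steps. Section~\ref{sec:isolation} proves that the ground state is isolated.
This idea comes from~\cite{GHPY}, and we use the normalization
of~\cite[Lemma~2.2]{FYZ}, which extends a result of Lu and Yang. Our version
needs neither the exclusion of Dirac masses, nor bounds on the sources, nor the
nondegeneracy theorem of~\cite{FKP}. Section~\ref{sec:symmetry} compares the
midpoints of the intervals that make up the superlevel sets. This device
underlies continuous Steiner symmetrization~\cite{Brock,CHVY} and was brought
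to the Lane--Emden system in~\cite{OpenAI,GHPY}. We observe that under
\eqref{bound} the relevant integrals converge absolutely, so the truncation
argument of~\cite{HJZZ} can be dropped.

For Theorem~\ref{classification} the route is different. The proof
in~\cite{HJZZ} constructs a Lipschitz planar reduction and combines the Lyapunov
center theorem, Floquet theory, Poincar\'e continuation, invariance of domain
and the Poincar\'e--Bendixson theorem with a removability estimate. In
Section~\ref{sec:ordering} we prove instead an energy ordering in the spirit
of~\cite{vdB,FK}, which needs no reversibility. It gives periodicity,
uniqueness, monotonicity of the energy and removability together.
Section~\ref{sec:family} constructs the orbit with a prescribed minimum by the
Schauder--Tychonoff theorem, with the ground state as a barrier.

\section{Entire limits and a receding puncture}\label{sec:isolation}

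We begin with the quoted results. Part (ii) will be used once, in the proof of
Proposition~\ref{isolation}.

\begin{theoremA}
Assume \eqref{critical}.
\begin{enumerate}
\item \textup{(\cite[Corollary~I.2]{Lions}, \cite[Theorem~2]{HV})} The system
has a positive radial solution $(\cU,\cV)$ in $\R^n$, the ground state, with
$\cU(0)=1$, $\cU\in L^{q+1}$ and $\cV\in L^{p+1}$. If $p\le q$, then
$|x|^k\cV(x)$ has a finite positive limit at infinity.
\item \textup{(\cite[Theorem~1.1]{GHPY})} Every positive $C^2$ solution in
$\R^n$ is a translate of a dilation of $(\cU,\cV)$.
\end{enumerate}
\end{theoremA}

The ground state is smooth, and the radial equations give $\cU',\cV'<0$ for
$r>0$. Monotonicity and integrability then show that it satisfies
\eqref{bound}.

\subsection{Newton potentials}

Let $\Gamma(x)=|x|^{-k}/(k|\mathbb S^{n-1}|)$ and $I_2h=\Gamma*h$.

\begin{lemma}\label{Newton}
Let $0\le w\in C^2(\R^n\setminus\{a\})$ and $h=-\Delta w\ge0$. Then
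$w\ge I_2h$. Equality holds if $w\le C|x-a|^{-\gamma}$ for some
$\gamma\in(0,k)$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c(\R^n\setminus\{a\})$, $0\le\zeta\le1$, and $\eta>0$. The
function $w-I_2(\zeta h)+\eta+\eta\Gamma(\cdot-a)$ is superharmonic off $a$ and
positive near $a$ and near infinity, so it is nonnegative. Let $\eta\downarrow0$
and $\zeta\uparrow1$. Under the additional bound, the harmonic function
$w-I_2h$ lies between $0$ and $C|x-a|^{-\gamma}$. It therefore extends across
$a$ and vanishes.
\end{proof}

In particular $\cU=I_2(\cV^p)$ and $\cV=I_2(\cU^q)$. For radial $h\ge0$,
Newton's theorem reads
\begin{equation}\label{shell}
 I_2h(r)=\int\Gamma(\max\{r,|y|\})h(y)\dd y,\qquad
 -r(I_2h)'(r)=k\Gamma(r)\int_{B_r}h\le kI_2h(r).
\end{equation}
Hence $|\nabla\cU|\le C\cU$ and $|\nabla\cV|\le C\cV$. If $p\le q$, then
\eqref{shell} and Theorem~A(i) give $\cU^q\in L^1$. For $R\ge1$, \eqref{shell}
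also gives
\[
 I_2(\cU^q\one_{|y|>R})(r)\le\Gamma(\max\{r,1\})\int_{|y|>R}\cU^q,\qquad
 \cV(r)\ge\Gamma(\max\{r,1\})\int_{B_1}\cU^q .
\]
Thus, when $p\le q$, we can fix $R$ such that
\begin{equation}\label{tail}
 I_2(\cU^q\one_{|y|>R})\le\frac{\cV}{2pq}\quad\text{in }\R^n .
\end{equation}

\subsection{Isolation of the ground state}

Set $P=p\cV^{p-1}$ and $Q=q\cU^{q-1}$. The next lemma is a one-sided form of
nondegeneracy; compare \cite[Lemma~2.8]{GHPY}. Its first step is the shooting
argument of~\cite{FKP}.

\begin{lemma}\label{linear}
Let $\phi,\psi\in C^2(\R^n)$ solve $-\Delta\phi=P\psi$, $-\Delta\psi=Q\phi$. If
$\phi\ge-C\cU$, $\psi\ge-C\cV$, $\phi(0)=0$ and $\nabla\phi(0)=0$, then
$\phi=\psi=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: The spherical means vanish.} These means satisfy $\bar\phi(0)=0$
and
\[
 r^{n-1}\bar\phi'=-\int_0^rs^{n-1}P\bar\psi\dd s,\qquad
 r^{n-1}\bar\psi'=-\int_0^rs^{n-1}Q\bar\phi\dd s .
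\]
Suppose $\bar\psi(0)>0$. As long as $\bar\psi>0$, the function $\bar\phi$
decreases strictly, and so $\bar\psi$ increases. This persists for all $r$ and
contradicts $\bar\phi\ge-C\cU\to0$. If $\bar\psi(0)<0$, the same argument gives
$\bar\psi\le\bar\psi(0)$, contradicting $\bar\psi\ge-C\cV\to0$. Hence
$\bar\psi(0)=0$, and $\bar\phi=\bar\psi=0$ by Gronwall's inequality.

Since $|\phi|\le\phi+2C\cU$ and $|\psi|\le\psi+2C\cV$, the spherical means of
$|\phi|$ and $|\psi|$ are $O(\cU)$ and $O(\cV)$. Those of $I_2(P|\psi|)$ are
therefore $O(I_2(\cV^p))=O(\cU)$. Thus $\phi-I_2(P\psi)$ is harmonic and the
means of its modulus tend to zero. Arguing likewise for $\psi$, we get
\begin{equation}\label{linrep}
 \phi=I_2(P\psi),\qquad \psi=I_2(Q\phi).
\end{equation}

\step{Step 2: The odd parts vanish.} Fix a unit vector $e$ and let
$\Sigma=\{x\cdot e>0\}$. Denote by $G$ the Dirichlet Green operator of $\Sigma$;
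its kernel is symmetric and positive. The pair
$(w,z)=-(\partial_e\cU,\partial_e\cV)$ is positive in $\Sigma$, solves the same
linear system and is bounded by $C(\cU,\cV)$, so it also satisfies
\eqref{linrep}. Let $\phi_o,\psi_o$ be the odd parts of $\phi,\psi$ with respect
to $\partial\Sigma$. In $\Sigma$ we then have
\[
 \phi_o=G(P\psi_o),\quad \psi_o=G(Q\phi_o),\quad w=G(Pz),\quad z=G(Qw).
\]
Consequently
\[
 \int_\Sigma Qw|\phi_o|\le\int_\Sigma Qw\,G(P|\psi_o|)
 =\int_\Sigma Pz|\psi_o|\le\int_\Sigma Pz\,G(Q|\phi_o|)
 =\int_\Sigma Qw|\phi_o| .
\]
The outer integral is at most $C\int\cU^{q+1}<\infty$, so equality holds
throughout. Hence $\psi_o$ does not change sign in $\Sigma$, say $\psi_o\ge0$.
Then $\phi_o$ is nonnegative and superharmonic in $\Sigma$, with $\phi_o(0)=0$
and $\nabla\phi_o(0)=0$. Hopf's lemma gives $\phi_o=0$, and so $\psi_o=0$. As
$e$ is arbitrary, $\phi$ and $\psi$ are radial. By Step~1 they vanish.
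\end{proof}

\begin{proposition}\label{isolation}
Let $(u_j,v_j)$ be positive solutions in $\R^n\setminus\{a_j\}$, where
$|a_j|\to\infty$. If they converge locally uniformly to a positive entire
solution, then $a_j$ is removable for all large $j$.
\end{proposition}

\begin{proof}
We may assume $p\le q$ and, by Theorem~A(ii), that the limit is $(\cU,\cV)$. The
maximum points of $u_j$ in $\overline B_1$ tend to $0$. After translations and
dilations that tend to the identity, we thus have $u_j(0)=1$ and
$\nabla u_j(0)=0$. With $R$ as in \eqref{tail}, put
\[
 \delta_j=\max_{\overline B_R}\bigl(|u_j-\cU|+|v_j-\cV|\bigr)\to0,\qquad
 \theta_j=\sup_{x\ne a_j}\Bigl(1-\frac{v_j}{\cV}\Bigr)_+\in[0,1].
\]
Lemma~\ref{Newton} gives $u_j\ge I_2(v_j^p)\ge(1-\theta_j)^p\cU$. Hence
$u_j^q\ge(1-pq\theta_j)\cU^q$ by Bernoulli's inequality. In $B_R$ we also have
$u_j^q\ge(1-C\delta_j)\cU^q$. By \eqref{tail},
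\[
 v_j\ge I_2(u_j^q)\ge(1-C\delta_j-\theta_j/2)\cV .
\]
It follows that $\theta_j\le2C\delta_j$. With a new constant,
\begin{equation}\label{lower}
 u_j\ge(1-C\delta_j)\cU,\qquad v_j\ge(1-C\delta_j)\cV
 \quad\text{in }\R^n\setminus\{a_j\}.
\end{equation}
If $\delta_j=0$, then $u_j-\cU$ and $v_j-\cV$ are nonnegative, superharmonic and
zero at the origin. They vanish identically, and $a_j$ is removable.

Suppose that $\delta_j>0$ along a subsequence. The functions
$\phi_j=(u_j-\cU)/\delta_j$ and $\psi_j=(v_j-\cV)/\delta_j$ solve
\[
 -\Delta\phi_j=P_j\psi_j,\qquad -\Delta\psi_j=Q_j\phi_j,
\]
where the positive difference quotients $P_j,Q_j$ converge locally uniformly to
$P,Q$. On each fixed ball, \eqref{lower} bounds $\phi_j,\psi_j$ from below, and
hence their Laplacians from above. Since $|\phi_j(0)|+|\psi_j(0)|\le1$, the mean
value inequality bounds $\phi_j,\psi_j$ in $L^1_{\rm loc}$. Iterating the
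interior elliptic estimates bounds them in $W^{2,s}_{\rm loc}$ for every
$s<\infty$. A subsequence converges in $C^1_{\rm loc}$ to a pair that satisfies
the hypotheses of Lemma~\ref{linear} and has
$\max_{\overline B_R}(|\phi|+|\psi|)=1$. This is a contradiction.
\end{proof}

\section{Radial symmetry}\label{sec:symmetry}

In this section $(u,v)$ is as in Theorem~\ref{symmetry}. We first prove the
bounds and then the symmetry.

\subsection{Pointwise bounds}

\begin{lemma}\label{apriori}
Estimate \eqref{bound} holds.
\end{lemma}

\begin{proof}
We use the doubling argument of~\cite{PQS}. Let $M=u^{1/\alpha}+v^{1/\beta}$ and
suppose that $|x_j|M(x_j)\to\infty$. Let $y_j$ maximize
$(|x_j|/2-|y-x_j|)M(y)$ over $|y-x_j|\le|x_j|/2$. Put
$\rho_j=|x_j|/2-|y_j-x_j|$ and $\lambda_j=1/M(y_j)$. Then
\[
 \rho_j/\lambda_j\to\infty,\qquad |y_j|\ge\rho_j,\qquad
 M\le2M(y_j)\ \text{ in }B_{\rho_j/2}(y_j).
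\]
The solutions
$(\lambda_j^\alpha u(y_j+\lambda_jx),\lambda_j^\beta v(y_j+\lambda_jx))$ are
thus locally uniformly bounded, and their punctures $-y_j/\lambda_j$ tend to
infinity. By interior estimates, a subsequence converges in $C^2_{\rm loc}$ to a
nonnegative entire solution with $M(0)=1$. If one component of the limit had a
zero, it would vanish by the strong maximum principle, and then so would the
other. The limit is therefore positive, and Proposition~\ref{isolation} makes
the origin removable for $(u,v)$, a contradiction.
\end{proof}

Write $f=u^q$ and $g=v^p$. Lemmas~\ref{Newton} and~\ref{apriori} give
\begin{equation}\label{sources}
 u=I_2g,\qquad v=I_2f,\qquad f\le C|x|^{-\beta-2},\qquad g\le C|x|^{-\alpha-2}.
\end{equation}
Since $\alpha+2$ and $\beta+2$ lie in $(2,n)$, it follows that
\begin{equation}\label{force}
 |\nabla\Gamma|*g\le C|x|^{-\alpha-1},\qquad
 |\nabla\Gamma|*f\le C|x|^{-\beta-1}.
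\end{equation}

\subsection{Locating the midpoints}

\begin{lemma}\label{radial}
The functions $u$ and $v$ are radial.
\end{lemma}

\begin{proof}
If $f$ and $g$ were both bounded, \eqref{sources} would extend $u,v$ to positive
$C^1$ functions on $\R^n$, hence to a $C^2$ solution. Interchanging the
components if necessary, we may assume that $g$ is unbounded.

\step{Step 1: The layers to the right of a plane.} Fix a unit vector $e$ and
$s>0$. For $z\in e^\perp\setminus\{0\}$ and $h>0$, the set $\{t:f(z+te)>h\}$ is
open and bounded. Let $\mathcal C_f(z,h)$ be the family of its components, and
let $m_I$ be the midpoint of an interval $I$. Define
\[
 f_s(z+te)=\int_0^\infty\sum_{I\in\mathcal C_f(z,h),\ m_I>s}\one_I(t)\dd h .
\]
The endpoints of the component containing $t$ are semicontinuous in $(z,t,h)$,
so $f_s$ is measurable. The same formula with $m_I\le s$ represents $f-f_s$.
Define $g_s$ in the same way.

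If $h\ge\sup_{|x|\ge s}f$, every $I\in\mathcal C_f(z,h)$ lies in $(-s,s)$. Hence
$f_s$ is bounded, and so is $g_s$. By \eqref{sources},
\[
 f_s\le C_s(1+|x|)^{-\beta-2},\qquad g_s\le C_s(1+|x|)^{-\alpha-2}.
\]
Consider the antisymmetric form
\[
 \cB(F_1,F_2)=\iint F_1(x)F_2(y)\,\partial_e\Gamma(x-y)\dd x\dd y .
\]
By \eqref{force} and $\alpha+\beta+3=n+1$, the integrals $\cB(f_s,g)$ and
$\cB(g_s,f)$ converge absolutely. This justifies each use of Fubini's theorem
below.

At both ends of $I\in\mathcal C_f(z,h)$ we have $u=h^{1/q}$, so $\partial_eu$
has integral zero over $z+Ie$. Thus $\cB(f_s,g)=\int f_s\,\partial_eu=0$, and
likewise $\cB(g_s,f)=0$. Adding and using antisymmetry, we obtain
\begin{equation}\label{balance}
 \cB(f_s,g-g_s)+\cB(g_s,f-f_s)=0 .
\end{equation}

\step{Step 2: The sign of each term.} Each term of \eqref{balance} is an
integral, over two lines $z+\R e$, $w+\R e$ and two levels, of sums of the
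quantities
\[
 \int_I\int_JK'(t-\tau)\dd\tau\dd t,\qquad K(t)=\Gamma(z-w+te),\qquad
 m_I>s\ge m_J .
\]
We may ignore the null set $z=w$. The function
$\Phi(t)=\int_{-|J|/2}^{|J|/2}K(t-\tau)\dd\tau$ is even. It decreases strictly
for $t>0$, because $\Phi'(t)=K(t+|J|/2)-K(t-|J|/2)$. Therefore
\[
 \int_I\int_JK'(t-\tau)\dd\tau\dd t
 =\Phi\bigl(m_I-m_J+\tfrac12|I|\bigr)-\Phi\bigl(m_I-m_J-\tfrac12|I|\bigr)<0 .
\]
So both terms of \eqref{balance} are nonpositive, and the first is negative
unless $f_s=0$ a.e.\ or $g=g_s$ a.e. The latter is impossible, since $g_s$ is
bounded while $g$ is continuous off the origin and unbounded. Hence $f_s=0$ a.e.

Apply this to $\pm e$ and to $s=1,\frac12,\frac13,\dots$. For almost every
$(z,h)$, each $I\in\mathcal C_f(z,h)$ then has midpoint $0$. Integration in $h$
and continuity give $f(z+te)=f(z-te)$. Since $e$ is arbitrary, $u$ is radial,
and so is $v=(-\Delta u)^{1/p}$.
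\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetry}]
Combine Lemmas~\ref{apriori} and~\ref{radial}. The inequalities $u',v'<0$ follow
from \eqref{sources} and \eqref{shell}.
\end{proof}

\section{Energy ordering of the radial flow}\label{sec:ordering}

From now on $p$ and $q$ are not ordered. A \emph{profile} is a bounded positive
solution of \eqref{ODE} on $\R$. With $D=\mathrm d/\mathrm dt$, the system is
$L_1U=V^p$, $L_2V=U^q$, where
\[
 L_1=-(D-\alpha)(D+\beta),\qquad L_2=-(D-\beta)(D+\alpha).
\]
Let $G_1(t)=k^{-1}\min\{\ee^{\alpha t},\ee^{-\beta t}\}$ and $G_2(t)=G_1(-t)$.
Then $\int G_i=1/c$ and $|G_i'|\le kG_i$. For bounded continuous $F$, the only
bounded solution of $L_iw=F$ is $G_i*F$. Every profile therefore satisfies
\begin{equation}\label{Green}
 U=G_1*V^p,\qquad V=G_2*U^q,\qquad |U'|\le kU,\qquad |V'|\le kV .
\end{equation}
The ground state gives the profile
$(U_0,V_0)=(\ee^{\alpha t}\cU(\ee^t),\ee^{\beta t}\cV(\ee^t))$. It tends to zero
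as $t\to-\infty$, so its energy is zero.

\subsection{A sign lemma}

The following lemma refines the comparison behind \cite[Lemma~4.3]{HJZZ}. The
choice of the combination $\psi'-d\psi$ is what ties it to the energy.

\begin{lemma}\label{sign}
Let $\phi,\psi\in C^2(\R)$, with $\psi$ bounded. Suppose that $L_1\phi=a\psi$
and $L_2\psi=b\phi$ for some functions $a,b\ge0$. If
\[
 \phi\psi\le0\qquad\text{and}\qquad \phi'(\psi'-d\psi)\le0
\]
at some point, then $\psi=\psi'=0$ at that point.
\end{lemma}

\begin{proof}
Let the point be $0$ and put $\chi=\psi'-d\psi$. Changing the sign of
$(\phi,\psi)$, we may assume $\phi(0)\ge0\ge\psi(0)$. Time reversal exchanges
$\alpha$ and $\beta$ and changes the signs of $\phi'$ and $\chi$. So we may also
assume $\phi'(0)\ge0\ge\chi(0)$.

If the conclusion fails, then $Z=-\psi$ satisfies $Z(0)\ge0$ and
\[
 \kappa:=Z'(0)+\alpha Z(0)=-\chi(0)-\beta\psi(0)>0 .
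\]
Thus $Z>0$ on a maximal interval $(0,T)$. There $(D-\alpha)(D+\beta)\phi=aZ\ge0$.
Two integrations give first $\phi'+\beta\phi\ge0$ and then $\phi\ge0$. Hence
$(D-\beta)(D+\alpha)Z=b\phi\ge0$, and two more integrations give
$Z\ge\kappa(\ee^{\beta t}-\ee^{-\alpha t})/k$ on $(0,T)$. It follows that
$T=\infty$ and that $\psi$ is unbounded, a contradiction.
\end{proof}

\subsection{Critical points and periodicity}

At a critical point of $U$ the energy equals $W(U,V)$. We have $W_x=x^q-cy$ and
$W_y=y^p-cx$. In the quadrant $x,y>0$, define
\[
 \cR_-=\{W_x\le0,\ W_y\le0\},\qquad \cR_+=\{W_x\ge0,\ W_y\ge0\}.
\]
In the coordinates $\xi=\log(x/A)$, $\eta=\log(y/B)$, these sets are the convex
cone $\{q\xi\le\eta,\ p\eta\le\xi\}$ and its negative. Since $pq>1$, apart from
the vertex $(A,B)$ we have $x<A$, $y<B$ on $\cR_-$ and $x>A$, $y>B$ on $\cR_+$.

For two points of the same set $\cR_\pm$,
\begin{equation}\label{monotone}
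 x_1>x_2,\quad y_1\ge y_2\quad\Longrightarrow\quad
 \pm\bigl(W(x_1,y_1)-W(x_2,y_2)\bigr)>0 .
\end{equation}
Indeed, $\pm W$ is nondecreasing along the segment from the second point to the
first in the $(\xi,\eta)$ plane. If it were constant, then $W_x=0$ on the
segment, that is, $\eta=q\xi$. Then $\eta$ would increase strictly too, forcing
$W_y=0$. But $W_x$ and $W_y$ vanish together only at $(A,B)$.

Comparison with the vertex shows that $W>E_*$ on $\cR_\pm\setminus\{(A,B)\}$. On
$\cR_-$ we also have $W\le(k/n-1)cxy<0$.

\begin{lemma}\label{ordering}
\leavevmode
\begin{enumerate}
\item For a nonconstant profile, every critical point of $U$ is nondegenerate.
At a local minimum, $(U,V)\in\cR_-$, $U<A$ and $E_*<E<0$. At a local maximum,
$(U,V)\in\cR_+$, $U>A$ and $E>E_*$.
\item Let two profiles have energies $E_1,E_2$ and satisfy $U_1'(0)=U_2'(0)=0$.
If $U_1(0)=U_2(0)$, they coincide. If they are nonconstant and $U_1(0)>U_2(0)$,
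then $E_1<E_2$ when both values are local minima, and $E_1>E_2$ when both are
local maxima.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{sign} to $(\phi,\psi)=(U',V')$. At a critical point of $U$,
the equations give
\[
 \phi=0,\qquad \phi'=U''=-W_y(U,V),\qquad \psi'-d\psi=-W_x(U,V).
\]
If $U''=0$, the lemma gives $V'=V''=0$. The state is then an equilibrium and the
profile is constant. So $W_y\ne0$, and the lemma excludes $W_xW_y<0$. Thus
$(U,V)$ lies in $\cR_-\setminus\{(A,B)\}$ when $U''>0$, and in
$\cR_+\setminus\{(A,B)\}$ when $U''<0$. The remaining claims follow from
$E=W(U,V)$.

(ii) Apply Lemma~\ref{sign} to $(\phi,\psi)=(U_1-U_2,V_1-V_2)$, for which
$\phi'(0)=0$. If $\phi(0)=0$, then $\psi(0)=\psi'(0)=0$, so the profiles have the
same initial data. If $\phi(0)>0$, the lemma gives $\psi(0)\ge0$, and we conclude
by (i) and \eqref{monotone}.
\end{proof}

In particular, the energy determines the state at a local minimum of $U$, and
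also at a local maximum. This is enough to classify the profiles.

\begin{proposition}\label{dichotomy}
Let $(U,V)$ be a nonconstant profile.
\begin{enumerate}
\item If $E\ne0$, then $U$ and $V$ are periodic with the same least period. Each
has exactly two critical points per period, both nondegenerate.
\item If $E=0$, then $(U,V)$ is a translate of $(U_0,V_0)$. Moreover, $U_0$ tends
to $0$ at $\pm\infty$ and has a single critical point, a maximum of height
$\mu>A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $U$ is monotone near one end of $\R$, with limit $\ell$. By
\eqref{Green} and dominated convergence, at that end $V\to\ell^q/c$ and
$U',V'\to0$, and $c\ell=(\ell^q/c)^p$. Hence
\begin{equation}\label{ends}
 \text{either }\ \ell=0\text{ and }E=0,\qquad
 \text{or }\ \ell=A\text{ and }E=E_* .
\end{equation}
If $U$ had no critical point, its two limits would differ, which would give
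$E_*=0$. So $U$ has a critical point, and $E>E_*$ by Lemma~\ref{ordering}(i).

If $E\ne0$, then \eqref{ends} shows that $U$ has infinitely many critical points.
They are nondegenerate, so minima and maxima alternate. Let $t_1<t_2$ be
consecutive local minima. The translates of the profile by $t_1$ and by $t_2$
have the same energy, so they coincide by Lemma~\ref{ordering}(ii). Thus
$t_2-t_1$ is a period. It is the least period of $U$, since every period maps
minima to minima. The same reasoning applies to $V$. Each component determines
the other through \eqref{ODE}, so their least periods agree.

If $E=0$, then $U$ has no local minimum, by Lemma~\ref{ordering}(i). It therefore
has exactly one critical point, a maximum above $A$, and $U(\pm\infty)=0$ by
\eqref{ends}. This applies in particular to $U_0$. After a translation that
aligns the two maxima, Lemma~\ref{ordering}(ii) shows that the profile equals
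$(U_0,V_0)$.
\end{proof}

\section{The Delaunay family}\label{sec:family}

It remains to construct the periodic profiles and to study their dependence on
the minimum.

\subsection{The orbit with a prescribed minimum}

We use the Schauder--Tychonoff theorem: a continuous map from a nonempty closed
convex subset of a Fr\'echet space into a compact subset of itself has a fixed
point.

\begin{proposition}\label{existence}
For each $\eps\in(0,A)$ there is exactly one profile $(U_\eps,V_\eps)$ with
$U_\eps(0)=\eps$ and $U_\eps'(0)=0$. It is periodic, $\min U_\eps=\eps$,
$U_\eps<\mu$ and $V_\eps\le\mu^q/c$.
\end{proposition}

\begin{proof}
Uniqueness is contained in Lemma~\ref{ordering}(ii).

\step{Step 1: A truncated system.} Let $F(x)=(\min\{x_+,\mu\})^q$. Give
$X=\{V\in C(\R):0\le V\le\mu^q/c\}$ the topology of locally uniform convergence.
For $V\in X$, solve the linear initial value problem
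\[
 L_1U=V^p,\qquad U(0)=\eps,\qquad U'(0)=0,
\]
and set $\mathcal TV=G_2*F(U)$. Then $\mathcal T$ maps $X$ into $X$ and is
continuous, by dominated convergence. Its range is uniformly Lipschitz, hence
relatively compact. A fixed point gives a global solution of
\begin{equation}\label{truncated}
 L_1U=V^p,\qquad L_2V=F(U).
\end{equation}
Here $V$ is bounded, and $V>0$ because $F(\eps)>0$.

\step{Step 2: The ground state as a barrier.} By
Proposition~\ref{dichotomy}(ii) and \eqref{Green}, the set
\[
 \Lambda=\{(U_0(t),U_0'(t)):t\in\R\}\cup\{(0,0)\}
\]
consists of two continuous graphs over $[0,\mu]$. They meet the horizontal axis
only at their common endpoints, and one lies above it and the other below. The
open region between them contains $(\eps,0)$.

We claim that $(U,U')$ never meets $\Lambda$. The zero pair and the translates of
$(U_0,V_0)$ solve \eqref{truncated}. Since $F$ is nondecreasing,
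Lemma~\ref{sign} applies to the difference between $(U,V)$ and any of them. At a
meeting point, all four coordinates of the two solutions would thus agree. For
the zero pair this contradicts $V>0$. For a translate of $(U_0,V_0)$, the two
solutions would coincide, because \eqref{truncated} is locally Lipschitz where
$U,V>0$. This contradicts $(\eps,0)\notin\Lambda$.

Hence $(U,U')$ stays inside $\Lambda$. So $0<U<\mu$, the truncation is inactive,
and $(U,V)$ is a profile. It is nonconstant because $\eps<A$. By
Lemma~\ref{ordering}(i), $t=0$ is a local minimum of $U$ and $E<0$.
Proposition~\ref{dichotomy}(i) completes the proof.
\end{proof}

\subsection{Energy and period}

\begin{proposition}\label{limits}
Assertions \textup{(ii)} and \textup{(iii)} of Theorem~\ref{classification} hold.
\end{proposition}

\begin{proof}
\emph{Step 1: The energy.} By Lemma~\ref{ordering}(ii), $E(\eps)$ is strictly
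decreasing. Put $(U_A,V_A)=(A,B)$ and let $\eps_j\to\eps\in(0,A]$. By the uniform
bounds and \eqref{Green}, a subsequence of $(U_{\eps_j},V_{\eps_j})$ converges in
$C^2_{\rm loc}$ to a bounded nonnegative solution with $(U,U')(0)=(\eps,0)$. The
limit satisfies \eqref{Green}, so it is positive. By Lemma~\ref{ordering}(ii) it
is $(U_\eps,V_\eps)$. Hence $E(\eps)$ is continuous and tends to $E_*$ as
$\eps\uparrow A$. Since $(\eps,V_\eps(0))\in\cR_-$, we have
$V_\eps(0)^p\le c\eps$. Thus $E(\eps)=W(\eps,V_\eps(0))\to0$ as
$\eps\downarrow0$.

\step{Step 2: The period.} From $|U_\eps'|\le kU_\eps$ and $\max U_\eps>A$ we get
$kT_\eps\ge\log(A/\eps)$. This gives the first limit.

Now let $\eps\uparrow A$. At a maximum of $U_\eps$, the point $(U_\eps,V_\eps)$
stays in a compact part of $\cR_+$, and $W(U_\eps,V_\eps)=E(\eps)\to E_*$. This
point must tend to $(A,B)$, so $\delta:=\max|U_\eps-A|\to0$. Translate the
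profile so that this last maximum is attained at $t=0$. Since
$V_\eps-B=G_2*(U_\eps^q-A^q)$, the pairs $(U_\eps-A,V_\eps-B)/\delta$ are
uniformly bounded. Along any sequence, a subsequence converges in
$C^2_{\rm loc}$ to a bounded solution of
\[
 L_1\phi=pB^{p-1}\psi,\qquad L_2\psi=qA^{q-1}\phi,\qquad
 |\phi(0)|=1,\qquad \phi'(0)=0 .
\]
Eliminating $\psi$ gives
\[
 \phi''''-(2c+d^2)\phi''-(pq-1)c^2\phi=0 .
\]
The characteristic roots are $\pm i\omega$ and two nonzero real numbers.
Boundedness forces $\phi=\pm\cos\omega t$. The zeros of $\phi'$ are simple, so
the second positive critical point of the translated $U_\eps$ tends to
$2\pi/\omega$. By Proposition~\ref{dichotomy}(i), that critical point is
$T_\eps$.
\end{proof}

\subsection{Completion of the classification}

\begin{proof}[Proof of Theorem~\ref{classification}]
Positive periodic solutions are profiles. So existence, uniqueness and
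assertions (i)--(iii) follow from Propositions~\ref{dichotomy}, \ref{existence}
and~\ref{limits}.

For (iv), let the origin be nonremovable. By Theorem~\ref{symmetry}, formula
\eqref{EF} defines a profile. It is not a translate of $(U_0,V_0)$, since $(u,v)$
would then be a dilation of the ground state, which is smooth at the origin. By
Proposition~\ref{dichotomy}, it is either $(A,B)$ or nonconstant and periodic. In
the second case $\eps=\min U$ lies in $(0,A)$, by Lemma~\ref{ordering}(i).
Proposition~\ref{existence} then gives $(U,V)=(U_\eps,V_\eps)(\cdot+\tau)$, and
$\tau$ is unique modulo the least period $T_\eps$.

Conversely, each of the listed profiles is bounded above and away from zero. The
corresponding solution satisfies $u\asymp|x|^{-\alpha}$ and
$v\asymp|x|^{-\beta}$. Both components thus tend to infinity at the origin, which
is therefore nonremovable.
\end{proof}

\end{document}
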